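\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pt}{\makebox[1.3em]{$\bullet$}}
\newcommand{\np}{\makebox[1.3em]{$\circ$}}

\begin{document}

\title[Stability of monomial syzygy bundles]
{A short proof of the existence of stable monomial syzygy bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costa, Macias Marques and Mir\'o-Roig proved that if
$3\le n\le\binom{d+2}{2}$ and $(n,d)\ne(5,2)$, then there are $n$
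monomials of degree $d$ in three variables whose syzygy bundle on
$\PP^2$ is stable. We give a short proof. One explicit family of
monomials settles all $n\le 2d+1$, and one induction step settles the
rest.

The same step gives the corresponding theorem on $\PP^N$ for all
$N+1\le n\le\binom{d+N}{N}$. We close by recalling how the stability
and unobstructedness of general syzygy bundles follow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be an algebraically closed field, let $R=K[X_0,\ldots,X_N]$ with
$N\ge2$, and let $\mm=(X_0,\ldots,X_N)$. Forms $f_1,\ldots,f_n$ of degree
$d\ge1$ generating an $\mm$-primary ideal define a vector bundle $E$ on
$\PP^N$, their \emph{syzygy bundle}, through the exact sequence
\begin{equation}\label{pres}
0\longrightarrow E\longrightarrow \cO(-d)^n
\xrightarrow{\ (f_1,\ldots,f_n)\ }\cO\longrightarrow0 .
\end{equation}
Stability is an open condition, so a single stable example shows that
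general forms give a stable bundle. Brenner \cite[Question 7.8]{B}
proposed looking for such examples among monomials.

\begin{problem}\label{pb}
Given $N+1\le n\le\binom{d+N}{N}$, find $n$ monomials of degree $d$ in $R$
whose syzygy bundle is (semi)stable.
\end{problem}

The problem has been solved in the following works.
\begin{itemize}
\item Brenner \cite{B} reduced the stability of a monomial syzygy bundle
to a system of numerical inequalities.
\item Costa, Macias Marques and Mir\'o-Roig \cite[Theorem 3.5]{CMM} treated
$N=2$, and deduced the range $n\le\binom{d+2}{2}+N-2$ for every $N$.
\item Coand\u{a} \cite{C} and, independently, Macias Marques and
Mir\'o-Roig \cite{M,MM} treated all $n$ for $N\ge3$. Both \cite{C} and
\cite{MM} quote the plane case from \cite{CMM}.
\end{itemize}

The proof in \cite{CMM} divides the values of $n$ into four ranges. It
lists individual families for $n\le18$, and in the other ranges it checks
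the positivity of several dozen polynomial expressions. Our purpose is to
replace that analysis by two short propositions. We prove that
Problem~\ref{pb} has a stable solution when
\begin{itemize}
\item[(1)] $N=2$ and $(n,d)\ne(5,2)$, with a semistable solution for
$(n,d)=(5,2)$ (Theorem~\ref{main});
\item[(2)] $N\ge3$, for all $n$ and $d$ (Theorem~\ref{main2}).
\end{itemize}

For $N=2$ and $n\le2d+1$ we place the monomials alternately on two lines
in the triangle of monomials (Proposition~\ref{zigzag}). This family is
the main new ingredient. For larger $n$ we multiply a family of degree
$d-1$ by one variable and add the opposite side of the triangle
(Proposition~\ref{step}). By convexity, this step requires only the
inequality $n-1>2d$, so it starts exactly where the first construction
stops.

Recursions of this kind have been used before. As reported in \cite{MM},
unpublished notes of Brenner pass from degree $d-3$ to degree $d$ by
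multiplying by $X_0X_1X_2$ and adding all three sides, and \cite{MM}
extends this to $N\ge3$. Coand\u{a}'s proof for $N\ge3$ is also an
induction on $N$ and $d$, and we claim no novelty for the recursion in
that range. Like all these authors we rely on Brenner's criterion. We
include a proof of the case we need, so that (1) and (2) are proved from
the definitions.

In the last section we also derive the remaining statements of
\cite{CMM}, on general forms and on moduli spaces.

\vskip 2mm\noindent{\bf Notation.} The characteristic of $K$ is arbitrary,
and $\cO=\cO_{\PP^N}$. Monomials are monic. A set of monomials of degree
$d$ is \emph{primary} if it generates an $\mm$-primary ideal, that is, if
it contains $X_0^d,\ldots,X_N^d$. We write $\lfloor a\rfloor$ for the
integer part of $a$.

\section{Generalities on the stability of syzygy bundles}

This section fixes the terminology and turns stability into a counting
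condition.

\begin{definition}
The slope of a nonzero torsion free sheaf $F$ on $\PP^N$ is
$\mu(F)=c_1(F)/\operatorname{rk}F$. A bundle $E$ is \emph{semistable}
(resp.\ \emph{stable}) if $\mu(F)\le\mu(E)$ (resp.\ $\mu(F)<\mu(E)$) for
every subsheaf $F$ with $0<\operatorname{rk}F<\operatorname{rk}E$.
\end{definition}

\begin{definition}
Let $I$ be a set of $n\ge2$ monomials of degree $d$, and put $t=d/(n-1)$.
We call $I$ \emph{spread} if, for every $s$ with $0<s<d$ and every
monomial $u$ of degree $d-s$, the number $k$ of multiples of $u$ in $I$
satisfies
\begin{equation}\label{ineq}
(k-1)\,t\le s .
\end{equation}
We call $I$ \emph{strictly spread} if all these inequalities are strict.
\end{definition}

Note that \eqref{ineq} always holds for $s=0$ and for $s=d$.

The next result is the equal degree case of Brenner's criterion
\cite[Corollary 6.4]{B}. The proof is a condensed form of Coand\u{a}'s
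\cite[Section 2]{C}.

\begin{proposition}\label{criterion}
The syzygy bundle $E$ of a primary set $I$ of monomials of degree $d$ is
semistable if $I$ is spread, and stable if $I$ is strictly spread.
\end{proposition}

\begin{proof}
The bundle $E(d)\subset\cO^I$ has slope $-t$. Let $F\subset E(d)$ have
rank $\rho$, with $0<\rho<n-1$, and let $c_1(F)=-a$. We must show that
$a\ge\rho t$, with strict inequality if $I$ is strictly spread.

The components of $\det F=\cO(-a)\to\bigwedge^\rho\cO^I$ are forms $P_B$
of degree $a$, indexed by the $\rho$-element subsets $B\subset I$. They
are Pl\"ucker coordinates of the generic fibre of $F$, which we regard as
a subspace of $K(X_0,\ldots,X_N)^I$. Multiply the $m$-th coordinate by $m$
for each $m\in I$. The result is a subspace $W$ whose vectors have
coordinate sum zero, and whose Pl\"ucker coordinates are the forms
$Q_B=P_B\prod_{m\in B}m$ of degree $a+\rho d$.

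Give the variables positive integer weights $w_i$ such that distinct
monomials of degree $a+\rho d$ have distinct weights. Let $v$ be the
monomial of least weight occurring in some $Q_B$, say in $Q_{B_0}$. Write
$W$ as the row space of a matrix which has the identity in the columns
$B_0$, and index the rows by $B_0$. The maximal minors are the quotients
$\pm Q_B/Q_{B_0}$, and each nonzero entry is such a quotient. We may
therefore substitute $X_i=\tau^{w_i}$ and then $\tau=0$. This gives a
matrix $C$ over $K$, with the identity in the columns $B_0$ and with row
sums zero. If the minor of $C$ on the columns $B$ is nonzero, then $v$
occurs in $Q_B$, so $\prod_{m\in B}m$ divides $v$.

Order $I$ arbitrarily. Since its sum is zero, row $b$ of $C$ has a nonzero
entry in a column outside $B_0$; let $f(b)$ be the first such column. For
$c$ in the image of $f$ put $J_c=\{c\}\cup f^{-1}(c)$. These sets are
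disjoint, and $\sum_c(|J_c|-1)=\rho$. Delete one element from each $J_c$
and let $B$ be the union of what remains. The minor of $C$ on $B$ is
nonzero. Indeed, expanding along the columns in $B\cap B_0$ leaves the
rows $b\in B_0\setminus B$ and the columns $f(b)$, and when the rows are
ordered by $f(b)$ this submatrix is triangular with nonzero diagonal.

For any given variable, we can delete from each $J_c$ an element in which
that variable has least exponent. It follows that
\[
\prod_c\frac{\prod_{m\in J_c}m}{\gcd J_c}\quad\text{divides}\quad v .
\]
Write $\deg\gcd J_c=d-s_c$, so that $0<s_c\le d$. Comparing degrees and
applying \eqref{ineq} to $u=\gcd J_c$, we get
\[
a\ge\sum_c s_c\ge\sum_c(|J_c|-1)\,t=\rho t .
\]
If $I$ is strictly spread, then $s_c>(|J_c|-1)t$ for every $c$: by
definition when $s_c<d$, and because $|J_c|\le\rho+1<n$ when $s_c=d$.
\end{proof}

\begin{example}
A primary set of five quadratic monomials in $x,y,z$ omits one mixed
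monomial, say $yz$. The syzygies of $x^2,xy,xz$ then form a subsheaf
$\Omega^1_{\PP^2}(-1)\subset E$ of slope $-5/2=\mu(E)$. So the exception
$(n,d)=(5,2)$ cannot be avoided with monomials.
\end{example}

\section{Stability in the case $N=2$}

We write $x,y,z$ for the variables and draw the monomials of degree $d$ as
a triangle, with $z^d$ at the top, $x^d$ at the lower left and $y^d$ at
the lower right. The multiples of a monomial of degree $d-s$ fill a
subtriangle of side $s$. Figure~\ref{fig} shows two of the families we are
about to construct.

\begin{figure}[ht]
\[
\begin{array}{c}
\pt\\
\np\np\\
\np\pt\np\\
\pt\np\np\np\\
\np\np\np\pt\np\\
\pt\np\np\np\np\np\\
\np\np\np\np\np\pt\np\\
\pt\np\np\np\np\np\np\pt
\end{array}
\qquad\qquad
\begin{array}{c}
\pt\\
\np\pt\\
\pt\pt\np\\
\pt\np\pt\np\\
\pt\np\np\pt\np\\
\pt\np\np\np\pt\np\\
\pt\np\np\np\np\pt\np\\
\pt\np\np\np\np\np\pt\pt
\end{array}
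\]
\caption{The families of Proposition~\ref{zigzag} for $d=7$, with $n=8$
and $n=15$.}\label{fig}
\end{figure}

\begin{proposition}\label{zigzag}
If $3\le n\le2d+1$, there is a primary spread set of $n$ monomials of
degree $d$ in $K[x,y,z]$, which is strictly spread unless $(n,d)=(5,2)$.
\end{proposition}

\begin{proof}
For $d=1$ take $\{x,y,z\}$. Let $d\ge2$, and put
\[
r=n-1,\qquad t=d/r\ge\tfrac12,\qquad
a_j=\lfloor jt\rfloor\quad(0\le j\le r).
\]
Then $1\le a_{r-1}\le d-1$ and $a_r=d$. Moreover
\begin{equation}\label{gap}
a_{j+2}-a_j\ge\lfloor2t\rfloor>t,
\end{equation}
because $\lfloor2t\rfloor=1$ if $t<1$, while $\lfloor2t\rfloor>2t-1\ge t$
if $t\ge1$.

Let $I=\{m_0,\ldots,m_r\}$, where $m_{r-1}=x^d$, $m_r=y^d$ and, for
$0\le j\le r-2$,
\[
m_j=\begin{cases}
y^jz^{d-j}&\text{if }a_j=0,\\
x^{a_j+1}z^{d-1-a_j}&\text{if $a_j\ge1$ and $r-j$ is odd},\\
xy^{a_j}z^{d-1-a_j}&\text{if $a_j\ge1$ and $r-j$ is even}.
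\end{cases}
\]
The first line contributes $m_0=z^d$ and, only when $t<1$, also
$m_1=yz^{d-1}$. Divide the other members, including $x^d$ and $y^d$, into
$I_x$ (those with $r-j$ odd) and $I_y$ (those with $r-j$ even). By
\eqref{gap}, the exponents of $x$ in $I_x$ are more than $t$ apart, and so
are the exponents of $y$ in $I_y$. In particular the $m_j$ are distinct,
so $I$ is a primary set of $n$ monomials.

Let $u$ be a monomial of degree $d-s$, with $0<s<d$, which has $k\ge2$
multiples in $I$. It falls under one of three cases.

\vskip 2mm\noindent{\bf Case 1:} $u$ is divisible by $x^2$, $xy$, $y^2$ or
$yz$. The multiples of $x^2$ in $I$ lie in $I_x$, and those of $xy$ or
$y^2$ lie in $I_y$. The multiples of $yz$ are members of $I_y$, with
$z$-exponents $d-1-a_j\le d-2$, together with $yz^{d-1}$ when $t<1$; so
their $z$-exponents are more than $t$ apart. Thus there is always a
variable whose exponents in the $k$ multiples of $u$ are more than $t$
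apart. These exponents lie in an interval of length $s$, and hence
$(k-1)t<s$.

\vskip 2mm\noindent{\bf Case 2:} $u=z^{d-s}$ or $u=xz^{d-s-1}$. If
$z^{d-s}$ divides $m_j$, then $a_j\le s-1$, that is, $jt\in[0,s)$. If
$xz^{d-s-1}$ divides $m_j$, then $1\le a_j\le s$, that is,
$jt\in[1,s+1)$. Either way, a half-open interval of length $s$ contains
$k$ distinct multiples of $t$, and hence $(k-1)t<s$.

\vskip 2mm\noindent{\bf Case 3:} $u=y$. Here $s=d-1$ and
$s-(k-1)t=(n-k)t-1$. As $y$ divides neither $x^d$ nor $z^d$, we have
$(n-k)t\ge2t\ge1$, which gives \eqref{ineq}. The inequality is strict if
$t>\frac12$. It is also strict if $t=\frac12$ and $d\ge3$, since
$m_{r-3}=x^{d-1}z$ is then a third member not divisible by $y$. This
leaves only $t=\frac12$ and $d=2$, which is $(n,d)=(5,2)$.
\end{proof}

We state the induction step for every $N\ge2$, since the proof is the same.
Let
\[
p(s)=\binom{s+N-1}{N-1}
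\]
be the number of monomials of degree $s$ in $X_0,\ldots,X_{N-1}$. This is
an increasing convex function of $s\ge0$, with $p(1)=N$. For $N=2$ it is
just $s+1$.

\begin{proposition}\label{step}
Let $d\ge2$, let $I'$ be a spread set of monomials of degree $d-1$ in $R$,
and let $G$ be the set of all monomials of degree $d$ in
$X_0,\ldots,X_{N-1}$. If $I=G\cup X_NI'$ has more than $Nd+1$ elements,
then it is strictly spread.
\end{proposition}

\begin{proof}
Put $\lambda=(|I'|-1)/(d-1)$ and $r=|I|-1=p(d)+(d-1)\lambda$. Let $u$ have
degree $d-s$, with $0<s<d$, and let it have $k$ multiples in $I$. We must
show that $k-1<sr/d$.

Suppose that $X_N$ divides $u$. Applying \eqref{ineq} to $I'$ and $u/X_N$
gives $k-1\le s\lambda$. Now $|I'|-1\le p(1)+\cdots+p(d-1)<(d-1)p(d)$, so
$\lambda<p(d)$. Therefore $d\lambda<r$, as required.

Suppose that $X_N$ does not divide $u$. Then $u$ divides $p(s)$ members of
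$G$ and, by \eqref{ineq}, at most $1+(s-1)\lambda$ members of $I'$. So
\[
k-1-\frac{sr}{d}\ \le\ p(s)+(s-1)\lambda-\frac{sr}{d}.
\]
The right side is a convex function of $s$. It equals $N-r/d<0$ at $s=1$
and vanishes at $s=d$, so it is negative for $1\le s<d$.
\end{proof}

The two propositions combine to give the theorem of Costa, Macias Marques
and Mir\'o-Roig.

\begin{theorem}\label{main}
Let $d\ge1$ and $3\le n\le\binom{d+2}{2}$. There is a primary spread set
of $n$ monomials of degree $d$ in $K[x,y,z]$, which is strictly spread if
$(n,d)\ne(5,2)$. Its syzygy bundle is stable if $(n,d)\ne(5,2)$, and
semistable if $(n,d)=(5,2)$.
\end{theorem}

\begin{proof}
We use induction on $d$. Proposition~\ref{zigzag} covers $n\le2d+1$, and
in particular $d=1$. If $n>2d+1$, then $3\le n-(d+1)\le\binom{d+1}{2}$, so
there is a primary spread set $I'$ of $n-(d+1)$ monomials of degree $d-1$.
The set
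\[
\{x^d,x^{d-1}y,\ldots,y^d\}\cup zI'
\]
is primary and has $n$ elements, and it is strictly spread by
Proposition~\ref{step}. The last assertion follows from
Proposition~\ref{criterion}.
\end{proof}

\begin{remark}
For $n=2d+1$, the family in the arXiv text of \cite[Proposition 3.3]{CMM}
contains $X_1^d$, $X_0X_1^{d-1}$ and $X_1^{d-1}X_2$. The syzygies of these
three monomials have the same slope as the whole bundle, which is
therefore not stable. Proposition~\ref{zigzag} shows that the statement
made there is nevertheless true for this value of $n$.
\end{remark}

\section{General forms and moduli spaces of syzygy bundles}

We first pass to higher dimension. The next theorem is due to Coand\u{a}
\cite[Theorem 4]{C} and to Macias Marques and Mir\'o-Roig \cite{M,MM}. The
device of adding $X_N^d$ comes from \cite[Theorem 4.2]{CMM}.

\begin{theorem}\label{main2}
Let $N\ge3$, $d\ge1$ and $N+1\le n\le\binom{d+N}{N}$. There is a primary,
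strictly spread set of $n$ monomials of degree $d$ in $R$. Its syzygy
bundle is stable.
\end{theorem}

\begin{proof}
We use induction on $N+d$, with Theorem~\ref{main} supplying spread sets
for $N=2$.

Suppose that $n\le p(d)+1$, as is the case when $d=1$. Take a primary
spread set of $n-1$ monomials of degree $d$ in $X_0,\ldots,X_{N-1}$ and
add $X_N^d$. A monomial involving $X_N$ divides at most one member of the
new set. For any other monomial of degree $d-s$, with $0<s<d$, we have
$k-1\le s(n-2)/d<s(n-1)/d$. So the new set is strictly spread.

Suppose that $n\ge p(d)+2$. Then $n'=n-p(d)$ satisfies
$2\le n'\le\binom{d-1+N}{N}$, and there is a spread set $I'$ of $n'$
monomials of degree $d-1$ containing $X_N^{d-1}$: take powers of distinct
variables if $n'\le N$, and use the induction hypothesis otherwise. Since
$p$ is convex, $p(1)=N$ and $p(2)-p(1)=\binom N2\ge N$, we have
$n-1>p(d)\ge Nd$. By Proposition~\ref{step}, the primary set
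$G\cup X_NI'$ is strictly spread.

Stability follows from Proposition~\ref{criterion}.
\end{proof}

The following consequence contains \cite[Corollary 3.6 and Theorem
4.2]{CMM}.

\begin{corollary}\label{general}
Let $N\ge2$ and $N+1\le n\le\binom{d+N}{N}$. The syzygy bundle of $n$
general forms of degree $d$ on $\PP^N$ is semistable, and it is stable if
$(N,n,d)\ne(2,5,2)$.
\end{corollary}

\begin{proof}
The $n$-tuples of forms without common zeros make up an open subset of an
affine space, over which \eqref{pres} defines a flat family of bundles. In
a flat family of torsion free sheaves, the semistable members and the
stable members form open sets \cite{Ma}. Now apply Theorems \ref{main} and
\ref{main2}.
\end{proof}

Five general conics in fact give a stable bundle as well
\cite[Example 1.3]{C}.

For completeness we finish with \cite[Theorem 4.4]{CMM}, in the range given
by Corollary~\ref{general}; see also \cite[Chapter 4]{M}. The computation
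is that of \cite{CMM}. It uses the standard fact that the moduli space of
stable bundles is smooth of dimension $h^1(E\otimes E^\vee)$ at every
point $[E]$ with $H^2(E\otimes E^\vee)=0$ \cite[Corollary 4.5.2]{HL}.

\begin{theorem}
Let $E$ be a stable syzygy bundle of $n$ forms of degree $d$ on $\PP^N$,
with $N\ne3$. Then $E$ is unobstructed. It lies on a generically smooth
component of the moduli space, of dimension $n\binom{d+N}{N}-n^2$ if
$N\ge4$, and $n\binom{d+2}{2}+n\binom{d-1}{2}-n^2$ if $N=2$.
\end{theorem}

\begin{proof}
The bundle $E(d)$ is stable of negative slope, so $H^0(E(d))=0$. From
\eqref{pres} we then get
\[
h^1(E(d))=\tbinom{d+N}{N}-n,\quad h^2(E(d))=0,\quad h^1(E)=1,\quad
h^3(E)=0,
\]
while $h^2(E)$ is $n\binom{d-1}{2}$ for $N=2$ and $0$ for $N\ge4$.
Dualizing \eqref{pres} and tensoring with $E$ gives
\[
0\longrightarrow E\longrightarrow E(d)^n\longrightarrow E\otimes E^\vee
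\longrightarrow0 .
\]
Hence $H^2(E\otimes E^\vee)=0$. The connecting map
$H^0(E\otimes E^\vee)\to H^1(E)$ is injective, with nonzero source and
one-dimensional target, so it is an isomorphism. Therefore
$h^1(E\otimes E^\vee)=n\,h^1(E(d))+h^2(E)$, which is the stated dimension.
\end{proof}

\end{document}
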